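\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\Cor}{\operatorname{\mathbf{Cor}}}
\newcommand{\PST}{\operatorname{\mathbf{PST}}}
\newcommand{\NST}{\operatorname{\mathbf{NST}}}
\newcommand{\Sm}{\operatorname{\mathbf{Sm}}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\id}{{\operatorname{id}}}
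\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$\P^1$-invariant presheaves]
{Universally $\CH_0$-trivial varieties\\ and $\P^1$-invariant presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kai, Otabe and Yamazaki proved that a $\P^1$-invariant Nisnevich sheaf with transfers has only constant sections on a universally $\CH_0$-trivial smooth proper variety $X$. For projective $X$ we remove the sheaf hypothesis when the characteristic $p$ is zero or at least $\dim X-1$. In the other cases the non-constant part is killed by the $p$-part of $(\dim X-2)!$. The statement for presheaves fails for every non-projective $X$. Over a perfect field we also extend the theorem to all degrees of a $\P^1$-invariant cohomology theory with transfers, for projective $X$ of any dimension and without inverting $p$.
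\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth proper variety over a field $k$ of characteristic $p\ge 0$. One calls $X$ \emph{universally $\CH_0$-trivial} when $\deg\colon\CH_0(X_L)\to\Z$ is bijective for every extension field $L$. Stably rational varieties have this property, and the degeneration method \cite{Voisin,CTP} proves irrationality by exhibiting an invariant that rules it out. So one wants to know which invariants must be trivial on such an $X$.

Merkurjev \cite{M} showed this for the unramified part of a cycle module. Differential forms were treated in \cite{Totaro}, the Brauer group in \cite{ABBG}, and all reciprocity sheaves in \cite{BRS}. The next theorem contains these results. A presheaf $G$ is \emph{$\P^1$-invariant} if $G(U)\to G(U\times\P^1)$ is bijective for all smooth $U$.

\begin{theorem}[{Kai--Otabe--Yamazaki \cite[Theorem 1.2]{KOY}}]\label{thm:KOY}
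If $X$ is smooth, proper and universally $\CH_0$-trivial, then $G(k)\cong G(X)$ for every $\P^1$-invariant Nisnevich sheaf with transfers $G$.
\end{theorem}

The sheaf condition is essential to its proof, which rests on a local moving lemma. It excludes invariants as basic as $H^j(-,\sO)$ for $j>0$. Our main result needs no sheaf condition. Let $e(d)$ be the largest power of $p$ dividing $(d-2)!$ if $p>0$ and $d\ge2$, and put $e(d)=1$ otherwise. Thus $e(d)=1$ exactly when $p=0$ or $d\le p+1$.

\begin{theorem}[see Corollary \ref{cor:main}]\label{thm:A}
Let $X$ be a universally $\CH_0$-trivial smooth projective variety of dimension $d$ over any field $k$, and $G$ a $\P^1$-invariant presheaf with transfers. Then $G(k)\to G(X)$ is split injective, and its cokernel is killed by $e(d)$. In particular it is an isomorphism if $p=0$ or $d\le p+1$.
\end{theorem}

Both hypotheses on $X$ are necessary:

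\begin{theorem}[see Proposition \ref{prop:converse}]\label{thm:B}
Let $X$ be a smooth proper variety, and suppose $p=0$ or $\dim X\le p+1$. Then $G(k)\cong G(X)$ for every $\P^1$-invariant presheaf with transfers $G$ if and only if $X$ is projective and universally $\CH_0$-trivial.
\end{theorem}

For cohomology presheaves the restriction on $p$ disappears.

\begin{theorem}[see Corollaries \ref{cor:main} and \ref{cor:proper}]\label{thm:C}
Let $k$ be perfect, $K$ a complex of Nisnevich sheaves with transfers, and $j\in\Z$. Suppose that $H^{j-1}_\Nis(-,K)$ and $H^j_\Nis(-,K)$ are $\P^1$-invariant. Then
\[ H^j_\Nis(k,K)\xrightarrow{\ \simeq\ }H^j_\Nis(X,K) \]
for every universally $\CH_0$-trivial smooth projective variety $X$. If $p=0$ and $H^i_\Nis(-,K)$ is $\P^1$-invariant for all $i\le j$, then ``projective'' can be replaced by ``proper''.
\end{theorem}

The proofs start from a global moving lemma (Theorem \ref{thm:moving}). It identifies finite correspondences from a smooth quasi-projective $U$ to a proper, possibly singular, scheme $S$, taken modulo $\P^1$-homotopy, with a Chow group of $U\times S$. A decomposition of the diagonal then leaves us with families of curves over singular bases, whereas $\P^1$-invariance concerns smooth bases only. In characteristic $p$ we cannot resolve these singularities. For Theorem \ref{thm:A} we compose two such families and factor the result through a smooth open subset of a Hilbert scheme of points. For Theorem \ref{thm:C} we show that each family raises the coniveau.

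\begin{remark}
\begin{enumerate}
\item We also obtain stable birational invariance of $G(X)$ and $H^j_\Nis(X,K)$ for smooth projective $X$; see Theorem \ref{thm:main}. For $\P^1$-invariant sheaves, birational invariance and the action of Chow correspondences are due to Kahn \cite[Proposition 9.1]{SY}.
\item For $K=\sO$ and $K=W_n\sO$, birational invariance is due to Chatzistamatiou and R\"ulling \cite{CR1,CR2}. Results on the higher cohomology of reciprocity sheaves are in \cite[\S10]{BRS}. We assume no reciprocity, purity or Gysin maps.
\item We do not know whether $e(d)$ can be replaced by $1$ in Theorem \ref{thm:A} when $p>0$ and $d\ge p+2$. Over a perfect field this would follow, by \S\ref{sec:smoothbase}, from the existence of smooth projective alterations of degree prime to $p$ in dimension $d-1$.
\end{enumerate}
\end{remark}

Notation and standard facts are collected in \S\ref{sec:reminders}. In \S\ref{sec:main} we state three technical theorems and derive the main results from them. Their proofs are given in \S\ref{sec:curves} (families of curves), \S\ref{sec:moving} (the moving lemma) and \S\ref{sec:coniveau} (coniveau). The appendix treats cohomology of non-projective varieties in characteristic zero.

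Several ingredients have predecessors. Moving all members of a bounded family at once is the idea of Friedlander and Lawson \cite{FL}, and lowering the excess by a residual cycle goes back to Severi and Chow. The $\A^1$-version of Theorem \ref{thm:moving} follows from Friedlander--Voevodsky duality \cite[\S7]{FV} for smooth projective varieties, and in general under resolution of singularities. The use of alterations in \S\ref{sec:smoothbase} follows Kahn and Sujatha \cite[\S2.4]{KS1}, who show that correspondences supported over a divisor factor through Lefschetz twists once $p$ is inverted. Improving a cycle by Chern classes at the cost of a factorial is Kleiman's method \cite{Kl}. Cohomology theories that are $\P^1$-invariant are studied by Ayoub \cite{Ay} and Maity \cite{Ma}.

\section{Reminders on presheaves with transfers}\label{sec:reminders}

Schemes are separated and of finite type over $k$, and $\Sm$ is the category of smooth ones. A variety is a geometrically integral scheme. A negative upper bound for the dimension of a set means that the set is empty. The support of a cycle $z$ is $|z|$. We write $\PST$ and $\NST$ for the categories of presheaves and Nisnevich sheaves with transfers \cite{MVW}. We need the following facts.

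\begin{enumerate}[(F1)]
\item\label{F1} Refined Gysin maps, for regular embeddings and for sections of vector bundles, commute with each other, with flat pullback and with proper pushforward \cite[Chapter 6, \S14.1]{F}. A class of dimension $r$ on a closed set of dimension $\le r$ is a cycle. So for proper intersections these compatibilities are equalities of cycles.

\item\label{F2} For a scheme $S$ and $U\in\Sm$, let $\Cor(U,S)$ be the group of cycles on $U\times S$ whose components are finite and surjective over components of $U$. Then $\Z_\tr(S)=\Cor(-,S)$ lies in $\NST$ and is covariant in $S$ \cite[Lectures 2 and 6]{MVW}. Composition with $\gamma\in\Cor(U',U)$ is given by $\alpha\circ\gamma=\pr_*\Delta_U^!(\gamma\times\alpha)$. If $S=S_1\cup S_2$ is an open cover, then
\[ 0\to\Z_\tr(S_1\cap S_2)\to\Z_\tr(S_1)\oplus\Z_\tr(S_2)\to\Z_\tr(S)\to0 \]
is exact in $\NST$. This does not require $S$ to be smooth: an integral scheme finite over a henselian local scheme is local, so its image lies in $S_1$ or in $S_2$.

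\item\label{F3} For $X$ smooth and proper, $U\mapsto\CH_0(X_{k(U)})$ ($U$ connected) is the homotopy invariant sheaf with transfers $h_0(X)_\Nis$ \cite[Theorem 3.1.2]{KS2}. It is $\P^1$-invariant \cite[\S3]{KOY}. Taking the generic fibre gives a morphism $\Z_\tr(X)\to h_0(X)_\Nis$, natural for finite correspondences in $X$. We put
\[ J(U,X):=\ker\bigl(\Cor(U,X)\to\CH_0(X_{k(U)})\bigr). \]

\item\label{F4} For a complex $K$ in $\NST$ we write
\[ H^j(U,K):=\Hom_{D(\NST)}(\Z_\tr(U),K[j]). \]
This is Nisnevich hypercohomology (\cite[Proposition 3.1.8]{V}, \cite[Chapter 10]{CD}), and it is a presheaf with transfers in $U$.

\item\label{F5} Let $k$ be finite and $\ell$ a prime. The union of the extensions of $k$ of $\ell$-power degree is infinite. Hence a construction involving finitely many general choices can be made over some $k'/k$ of $\ell$-power degree. Presheaves with transfers restrict to smooth $k'$-schemes, and base change followed by transfer is multiplication by $[k':k]$. Using two primes, we may thus assume that $k$ is infinite in the proofs of Theorems \ref{thm:moving}, \ref{thm:negligible} and \ref{thm:coniveau}.
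\end{enumerate}

Call a finite-dimensional space of sections of a line bundle on a scheme $N$ \emph{$q$-separating} if, over any algebraically closed extension of $k$, its elements take arbitrary values at any $q$ distinct points. Forms of degree $\ge q-1$ on a subscheme of projective space are an example. The property is preserved by multiplication with a space of sections without base points.

\begin{lemma}\label{lem:general}
Let $k$ be infinite, and let $F\subset N\times B$ be locally closed with fibres of dimension $\le n$ over $B$. For $1\le i\le n$ let $A_i$ be a $q$-separating space of sections of a line bundle $\sL_i$ on $N$, and $u_i$ a section of the pullback of $\sL_i$ to $N\times B$. If $q>\dim B$, then for general $(f_i)\in\prod A_i$ the common zero set of the $f_i+u_i$ on $F$ has finite fibres over $B$.
\end{lemma}

\begin{proof}
Fix a geometric point $b$ of $B$, and suppose that the zero set on $F_b$ is infinite. Take the least $i$ such that the first $i$ sections cut out a set of dimension $>n-i$. Then $f_i+u_i$ vanishes on a positive-dimensional component of the zero set of the first $i-1$ sections. For fixed $f_1,\dots,f_{i-1}$, this confines $f_i$ to finitely many affine subspaces of codimension $\ge q$. So the tuples that are bad for $b$ have codimension $\ge q$. The bad pairs $(b,(f_i))$ therefore form a constructible set of dimension less than $\dim\prod A_i$.
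\end{proof}

\section{$\P^1$-invariance and the main results}\label{sec:main}

Let $i_0,i_\infty$ be the inclusions of the points $0,\infty$ of $\P^1$. For a scheme $S$ and $U\in\Sm$ put
\[ \ol h_0(S)(U):=\Coker\bigl(i_0^*-i_\infty^*\colon\Cor(U\times\P^1,S)\to\Cor(U,S)\bigr). \]

\begin{theorem}[A global moving lemma]\label{thm:moving}
Let $U$ be smooth and quasi-projective of pure dimension $n$, and let $S$ be proper. Then the natural map
\[ \ol h_0(S)(U)\to\CH_n(U\times S) \]
is an isomorphism.
\end{theorem}

This map factors through the group $h_0(S)(U)$ defined by $\A^1$-homotopies, so $\ol h_0(S)(U)=h_0(S)(U)$. The moving lemma of \cite{KOY} is this equality for smooth $S$, after Zariski sheafification.

If $G\in\PST$ is $\P^1$-invariant, then $i_0^*=i_\infty^*$ on $G(U\times\P^1)$. So for smooth projective varieties $X,Y$, Theorem \ref{thm:moving} attaches to every $z\in\CH_{\dim Y}(Y\times X)$ a map $z^*\colon G(X)\to G(Y)$. By (F\ref{F2}) this is compatible with composition of Chow correspondences.

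\begin{definition}
The class $z$, or a finite correspondence representing it, is \emph{negligible} if $z^*=0$ for every $\P^1$-invariant $G\in\PST$.
\end{definition}

\begin{theorem}\label{thm:negligible}
Let $Y,X,X'$ be smooth projective varieties and $\epsilon\in J(Y,X)$.
\begin{enumerate}
\item If $p=0$, then $\epsilon$ is negligible. If $p>0$, then $p^a\epsilon$ is negligible for some $a\ge 0$.
\item If $\epsilon'\in J(X,X')$, then $e(\dim X)\,\epsilon'\circ\epsilon$ is negligible.
\end{enumerate}
\end{theorem}

Let $N^cH^j(X,K)$ be the subgroup of classes that vanish on the complement of some closed subset of codimension $\ge c$.

\begin{theorem}\label{thm:coniveau}
Let $k$ be perfect, and suppose that $H^{j-1}(-,K)$ and $H^j(-,K)$ are $\P^1$-invariant. Let $Y,X$ be smooth projective varieties and $\epsilon\in J(Y,X)$. Then for all $c\ge0$,
\[ \epsilon^*N^cH^j(X,K)\subset N^{c+1}H^j(Y,K). \]
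\end{theorem}

We admit these three theorems for the rest of this section.

\begin{theorem}\label{thm:main}
Let $X,Y$ be smooth projective varieties and $G\in\PST$ a $\P^1$-invariant presheaf. Assume one of the following:
\begin{enumerate}[(a)]
\item $p=0$, or $p$ is invertible on $G$;
\item $\dim X\le p+1$ and $\dim Y\le p+1$;
\item $k$ is perfect, $G=H^j(-,K)$, and $H^{j-1}(-,K)$ is $\P^1$-invariant.
\end{enumerate}
If $f\in\Cor(X,Y)$ induces a bijection $\CH_0(X_L)\to\CH_0(Y_L)$ for $L=k(X)$ and $L=k(Y)$, then $f^*\colon G(Y)\to G(X)$ is an isomorphism. In particular $G(X)\cong G(Y)$ if $X$ and $Y$ are stably birational.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:moving}, $\Cor(Y,X)\to\CH_0(X_{k(Y)})$ is surjective. So there is $g\in\Cor(Y,X)$ with $fg-\id\in J(Y,Y)$. Then $f(gf-\id)=(fg-\id)f$ lies in $J(X,Y)$, and injectivity over $k(X)$ gives $gf-\id\in J(X,X)$. By Theorem \ref{thm:negligible} in cases (a), (b), and by Theorem \ref{thm:coniveau} in case (c), both $fg-\id$ and $gf-\id$ act nilpotently on $G$. Hence $(fg)^*$ and $(gf)^*$ are invertible, and so is $f^*$.

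A stable birational equivalence gives a Chow correspondence from $X$ to $Y$ that is bijective on $\CH_0$ over every field, by \cite[Example 16.1.11]{F} and the projective bundle formula. Theorem \ref{thm:moving} represents it by a finite correspondence.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:A} holds, and Theorem \ref{thm:C} holds for projective $X$.
\end{corollary}

\begin{proof}
Let $\sigma\colon X\to\Spec k$ be the structure map and $z\in\Cor(\Spec k,X)$ a zero-cycle of degree one. Then $\sigma z=\id$. So $\sigma^*$ is split injective, and its cokernel is the image of $\epsilon^*$ for the idempotent $\epsilon=\id-z\sigma$. Since $\CH_0(X_{k(X)})=\Z$, we have $\epsilon\in J(X,X)$. Now apply Theorem \ref{thm:negligible}(2) to $\epsilon=\epsilon^2$, and Theorem \ref{thm:coniveau} to $\epsilon=\epsilon^{\dim X+1}$.
\end{proof}

The next proposition, valid over any field, completes the proof of Theorem \ref{thm:B}.

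\begin{proposition}\label{prop:converse}
Let $X$ be a smooth proper variety such that $G(k)\to G(X)$ is surjective for every $\P^1$-invariant $G\in\PST$. Then $X$ is universally $\CH_0$-trivial and projective.
\end{proposition}

\begin{proof}
Taking $G=h_0(X)_\Nis$, we see that the class of the generic point in $\CH_0(X_{k(X)})$ comes from $\CH_0(X)$. This implies universal $\CH_0$-triviality \cite[Lemma 1.3]{ACTP}.

The class of $\sO(1)$ defines a morphism from $\Z_\tr(\P^1)$ to $\Pic=\CH^1$ in $\PST$. Put
\[ G:=\Coker(\Z_\tr(\P^1)\to\Pic). \]
For connected $U$ we have $\Pic(U\times\P^1)=\Pic(U)\oplus\Z\,\sO(1)$. So the split injection $G(U)\to G(U\times\P^1)$ is surjective, and $G$ is $\P^1$-invariant. As $G(k)=0$, we get $G(X)=0$.

A prime correspondence from $X$ to $\P^1$ is the divisor of a section of some $\sL\boxtimes\sO(m)$, and its image in $\Pic(X)$ is $\sL$. Finiteness over $X$ says that the $m+1$ coefficients of the section generate $\sL$. Hence $\Pic(X)$ is generated by globally generated line bundles.

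Among all morphisms $\phi$ from $X$ to products of projective spaces, choose one for which the closed set $\{\phi(x)=\phi(x')\}\subset X\times X$ is minimal. Suppose that $\phi$ contracts an integral curve $C$. By minimality every morphism to a projective space contracts $C$, so every line bundle has degree zero on $C$. But the complement of an affine open subset meeting $C$ is a divisor that meets $C$ without containing it. This contradiction shows that $\phi$ is finite, so $X$ is projective.
\end{proof}

\section{Families of curves}\label{sec:curves}

We prove Theorem \ref{thm:negligible}, using Theorem \ref{thm:moving}. Assume that $k$ is infinite, and put $n=\dim Y$, $d=\dim X$.

\begin{lemma}\label{lem:curves}
The class of any $\epsilon\in J(Y,X)$ is an integral combination of classes $(g\times\id)_*[C]$. Here $T$ is a normal integral projective scheme of dimension $n-1$, $g\colon T\to Y$ is a morphism, and $C\subset T\times X$ is an integral closed subscheme, flat of relative dimension one over $T$.
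\end{lemma}

\begin{proof}
By localization, $\epsilon$ is rationally equivalent to a combination of integral subschemes $Z\subset Y\times X$ of dimension $n$ whose image $Y_0$ in $Y$ is a proper subset. Choose a field $k(Y_0)\subset L\subset k(Z)$ of transcendence degree $n-1$ over $k$. The generic point of $Z$ defines a point of $X_L$ with residue field $k(Z)$, whose closure is a curve. We obtain an $L$-point of $Y\times\Hilb(X)$. Let $T$ be a normal projective model of $L$ on which this point extends to a morphism, and let $C$ be the pullback of the universal subscheme. Then $C$ is flat over $T$ with integral generic fibre, hence integral, and it maps birationally onto $Z$.
\end{proof}

\subsection{Families induced from a smooth base}\label{sec:smoothbase}

In the next lemma it is important that $W$ need not be proper and may have any dimension.

\begin{lemma}\label{lem:smoothbase}
Let $T$ be an integral projective scheme of dimension $n-1$, with morphisms $g\colon T\to Y$ and $h\colon T\to W$, where $W$ is smooth, connected and quasi-projective. For $w\in\CH_{\dim W+1}(W\times X)$ put
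\[ h^!w:=\Delta_W^!([T]\times w)\in\CH_n(T\times X). \]
Then $(g\times\id)_*h^!w$ is negligible.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:moving}, choose $\alpha\in\Cor(Y,T\times\P^1)$ in the class of the subscheme $\{(g(t),t,s)\}\cong T\times\P^1$. Choose also $\beta\in\Cor(W\times\P^1,X)$ in the class of $w\times[0]$. Then
\[ \beta\circ(h\times\id)\circ\alpha=\pr_*\Delta_{W\times\P^1}^!(\alpha\times\beta), \]
where $\pr\colon Y\times T\times\P^1\times X\to Y\times X$. As $\pr$ is proper, the class of this cycle depends only on the classes of $\alpha$ and $\beta$. It is therefore $(g\times\id)_*h^!w$.

The class of $\beta\circ i_\infty$ on $W\times X$ is zero. By Theorem \ref{thm:moving}, $i_\infty^*\beta^*=0$ on any $\P^1$-invariant $G$. Since $i_\infty^*\colon G(W\times\P^1)\to G(W)$ is bijective, $\beta^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negligible}(1)]
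Let $z=(g\times\id)_*[C]$ be as in Lemma \ref{lem:curves}, and $\ell\ne p$ a prime. It suffices to show that a multiple of $z$ by an integer prime to $\ell$ is negligible. By Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO}, there is a projective alteration $T'\to T$ of degree $m$ prime to $\ell$, with $T'$ integral and smooth over a finite extension $k'$ of $k$. The cycle of $C'=C\times_TT'$ pushes forward to $m[C]$. If $k'/k$ is separable, apply Lemma \ref{lem:smoothbase} to $T'$ with $W=T'$ and $w=[C']$.

Otherwise let $k_1$ be the separable closure of $k$ in $k'$, and $q$ a power of $p$ with $k'^q\subset k_1$. Let $W$ be the base change of $T'$ along $k'\to k_1$, $x\mapsto x^q$. It is smooth and projective over $k$. The relative Frobenius followed by the projection gives a finite flat universal homeomorphism
\[ h\colon T'\to W\otimes_{k_1}k'\to W \]
over $k$, of degree a power of $p$. For $w=(h\times\id)_*[C']$ we have $h^!w=(\deg h)[C']$. So $m(\deg h)z$ is negligible.
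\end{proof}

\subsection{A smooth Hilbert scheme}

\begin{lemma}\label{lem:hilb}
Let $A$ be a projective Cohen--Macaulay scheme of pure dimension $s$. The finite subschemes of $A$ that are locally defined by $s$ equations form an open subscheme $W$ of $\Hilb(A)$, and $W$ is smooth over $k$. A closed subscheme $\Sigma\subset T\times A$ which is finite over $T$ and locally defined by $s$ equations is flat over $T$ and regularly embedded of codimension $s$. The universal subscheme over $W$ is of this kind.
\end{lemma}

\begin{proof}
On each fibre of $T\times A\to T$ the $s$ equations are a system of parameters, hence a regular sequence. The assertion on $\Sigma$ follows from \cite[IV$_3$, 11.3.8]{EGA}. In a flat family of subschemes, local generators of the ideal of a fibre lift to local generators of the ideal of the family. This gives openness and the last assertion.

For smoothness, consider a point of $W$ with values in a quotient of a local Artin $k$-algebra $R$. Lift the $s$ equations to $R$ separately at each of the finitely many points of the subscheme. The lifted subscheme is flat over $R$ by the same criterion. So $W$ satisfies the infinitesimal lifting criterion.
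\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negligible}(2)]
We may replace $\epsilon$ by a class $(g\times\id)_*[C]$ as in Lemma \ref{lem:curves}. We may replace $\epsilon'$ by the class of an integral $d$-dimensional subscheme $Z\subset D\times X'$, where $D\subset X$ is an effective divisor. If $d=0$ there are no such classes. If $d=1$, then $C=T\times X$ and Lemma \ref{lem:smoothbase} applies with $W=\Spec k$. So let $d\ge2$. By part (1) it suffices to prove that $(d-2)!\,\epsilon'\circ\epsilon$ is negligible.

\emph{Step 1.} Since $C$ is flat over $T$ and $X$ is smooth, $\sO_C$ has a finite resolution $E_\bullet$ by vector bundles on the projective scheme $T\times X$. We have
\begin{equation}\label{eq:chern}
c_{d-1}(E_\bullet)\cap[T\times X]=(-1)^{d}(d-2)!\,[C].
\end{equation}
Indeed, the left side is the image of a localized Chern class in $\CH_n(C)=\Z[C]$ \cite[\S18.1]{F}. Its coefficient can be computed near the generic point of $C$. There $T\times X$ is regular and $C$ is regularly embedded of codimension $d-1$, so the usual formula \cite[Example 15.3.1]{F} applies.

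Chern classes are integral polynomials in Segre classes. By \eqref{eq:chern}, $(d-2)!\,[C]$ is thus an integral combination of classes
\[ y=\pi_*\bigl(c_1(\sL_1)\cdots c_1(\sL_m)\cap[P]\bigr). \]
Here $\pi\colon P\to T\times X$ is a fibre product of projective bundles, of relative dimension $r$, the $\sL_i$ are line bundles on $P$, and $m=r+d-1$. Every line bundle on $P$ is a quotient of two line bundles whose sections are $n$-separating. So we may assume that each $\sL_i$ has this property. We show that $[Z]\circ(g\times\id)_*y$ is negligible. As $P\to X$ is flat, this class is the image of
\begin{equation}\label{eq:comp}
c_1(\sL_1)\cdots c_1(\sL_m)\cap[P\times_XZ]
\end{equation}
under $P\times_XZ\to T\times X'\to Y\times X'$.

\emph{Step 2.} The fibres of $P_D:=P\times_XD$ over $T$ have dimension $m$. By Lemma \ref{lem:general}, general sections of $\sL_1,\dots,\sL_m$ cut out a subscheme $\Sigma\subset P_D$ that is finite over $T$. Choose an embedding $P\subset T\times X\times\P^N$ over $T\times X$. It is regular of codimension $N-r$ and remains so after base change, because $\pi$ is smooth. Put $A=D\times\P^N$, a Cohen--Macaulay scheme of pure dimension $s=d-1+N$. Then $\iota_T\colon\Sigma\hookrightarrow T\times A$ is locally defined by $(N-r)+m=s$ equations. By Lemma \ref{lem:hilb} it is the pullback of the universal subscheme $\iota\colon\Sigma_W\hookrightarrow W\times A$ along a morphism $h\colon T\to W$. Replacing $W$ by a connected component, we may take it smooth, connected and quasi-projective.

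\emph{Step 3.} Using the morphism $Z\times\P^N\to A$, define
\[ w:=\pr_{W\times X'\,*}\ \iota^![W\times Z\times\P^N]\in\CH_{\dim W+1}(W\times X'). \]
The embeddings $\iota$ and $\iota_T$ are regular of the same codimension. So (F\ref{F1}) and \cite[Theorem 6.2]{F} give
\[ h^!w=\pr_{T\times X'\,*}\ \iota_T^![T\times Z\times\P^N]. \]
Factor $\iota_T$ as $\Sigma\subset P_D\subset T\times A$. The Gysin map of the second embedding sends $[T\times Z\times\P^N]$ to $[P\times_XZ]$. That of the first, followed by pushforward to $P\times_XZ$, multiplies by $c_1(\sL_1)\cdots c_1(\sL_m)$. Hence $h^!w$ is the image of \eqref{eq:comp} on $T\times X'$. We conclude by Lemma \ref{lem:smoothbase}.
\end{proof}

\section{Moving lemma}\label{sec:moving}

Throughout this section $k$ is infinite. We prove Theorem \ref{thm:moving} together with the following supplement, which is needed in \S\ref{sec:coniveau}.

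\begin{proposition}\label{prop:supplement}
Let $Y$ be a smooth projective variety of dimension $n$.
\begin{enumerate}
\item Let $S$ be projective. An $n$-cycle on $Y\times S$ with support finite over $S$ is rationally equivalent to some $\alpha\in\Cor(Y,S)$ with $|\alpha|$ finite over $S$.
\item Let $B\subset Y$ be closed of codimension $\ge c$, and $Q\to Y$ a proper morphism. There is $\phi\in\Cor(Y,Y)$, rationally equivalent to the diagonal, such that $B^+:=\pr_1(|\phi|\cap(Y\times B))$ satisfies
\[ \dim(Q\times_YB^+)\le\dim Q-c. \]
\end{enumerate}
\end{proposition}

For $n=0$ all statements follow from the description of rational equivalence by families over $\P^1$ \cite[Proposition 1.6]{F}. So assume $n\ge1$.

\subsection{Linking the graph}

Let $U$ be connected, with integral projective closure $Y$, possibly singular. Let $S$ be projective. Put $M=Y\times S$ and $N=Y\times M$, and define
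\[ \mu\colon N\to M,\quad(y',y,x)\mapsto(y',x),\qquad\Gamma:=\{y'=y\}\subset N. \]
We regard $N$ as an $M$-scheme by the second projection. Both this projection and $\mu$ restrict to the same isomorphism $\Gamma\cong M$. Let $\Gamma_U$ be the part of $\Gamma$ over $U$. Along $\Gamma_U$ the projection $N\to M$ is smooth, so the conormal sheaf of $\Gamma_U$ is locally free of rank $n$.

Let $f_1,\dots,f_n$ and $f'_1,\dots,f'_n$ be sections of a line bundle on $N$, with the $f_i$ vanishing on $\Gamma$. Define
\[ \sK:=\{f_1+tf'_1=\dots=f_n+tf'_n=0\}\subset N\times\P^1, \]
so that $\sK_0=\{f=0\}$ and $\sK_\infty=\{f'=0\}$. Let $\delta$ be the determinant of the classes of $f_1,\dots,f_n$ in the twisted conormal bundle of $\Gamma_U$, and put $\Gamma^\circ=\{\delta\ne0\}\subset\Gamma_U$. By Nakayama's lemma, $\sK_0=\Gamma$ near every point of $\Gamma^\circ$. Hence
\[ R:=\sK_0\setminus\Gamma^\circ \]
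is a closed subset of $N$.

\begin{lemma}\label{lem:link}
Suppose given finitely many families of closed subsets $F_b\subset N$ of dimension $\le n$, each parametrized by a scheme, and finitely many closed subsets $F'\subset N$. Assume that all $F_b$ and $F'$ meet $\Gamma$ only inside $\Gamma_U$. Then $f,f'$ can be chosen so that the following hold.
\begin{enumerate}[(i)]
\item $\sK\to M\times\P^1$ is finite.
\item For all geometric points $b$ and $t\ne0$, the set $F_b\cap\sK_t$ is finite, and
\[ \dim(F_b\cap R)\le\max\{0,\ \dim(F_b\cap\Gamma)-1\}. \]
\item We have $\dim(F'\cap\sK_\infty)\le\dim F'-n$ and
\[ \dim(F'\cap R)\le\max\{\dim F'-n,\ \dim(F'\cap\Gamma)-1\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ such that $q-1$ exceeds $\dim M$ and the dimensions of all parameter schemes. Fix a projective embedding of $N$, and let $\sI$ be the ideal of $\Gamma$. Choose $a_0\ge0$ with $\sI(a_0)$ globally generated, and put $a=a_0+q-1$. The space $H^0(\sI(a))$ is $q$-separating on $N\setminus\Gamma$. It also surjects onto the sum of the fibres of $(\sI/\sI^2)(a)$ at any $q$ distinct geometric points of $\Gamma_U$.

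Let $f\in H^0(\sI(a))^n$ be general. By Lemma \ref{lem:general}, $\sK_0\setminus\Gamma$ meets every $F_b$, and every fibre of $N\to M$, in a finite set. The vanishing of $\delta$ at $q$ given points has codimension $q$ in $H^0(\sI(a))^n$. So for fixed $b$, the tuples $f$ for which $\delta$ vanishes on a positive-dimensional component of $F_b\cap\Gamma$ have codimension $\ge q$. The dimension count of Lemma \ref{lem:general} now gives the inequality in (ii) for all $b$ at once.

The second inequality in (iii) holds for general $f$ as well. Indeed, $H^0(\sI(a))$ has no base points off $\Gamma$, and $\delta$ does not vanish at the generic points of $F'\cap\Gamma$.

Fix such an $f$, and let $f'\in H^0(\sO(a))^n$ be general. The first inequality in (iii) is clear. For $t\ne0$ the scheme $\sK_t$ is defined by the sections $f'_i+t^{-1}f_i$. Apply Lemma \ref{lem:general} with the additional parameter $t^{-1}\in\A^1$. It shows that $\sK_t$ meets every $F_b$ and every fibre of $N\to M$ in a finite set. This completes (ii). It also gives (i), since $\Gamma$ meets each fibre of $N\to M$ in one point.
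\end{proof}

Let $\kappa^!$ and $\kappa_t^!$ be the Gysin maps of the tuples of sections defining $\sK$ and $\sK_t$. For an $n$-cycle $z$ on $M$ and $t\in\{0,\infty\}$, put
\begin{gather*}
\Phi z:=\mu_*\kappa^!(Y\times z\times\P^1),\qquad\Phi_tz:=\mu_*\kappa_t^!(Y\times z),\\
\Psi z:=z-\Phi_0z+\Phi_\infty z.
\end{gather*}
The intersections are proper by (i). So these are cycles, on $M\times\P^1$ and on $M$, and they are additive in $z$. Outside $R$ the cycle $\kappa_0^!(Y\times z)$ equals the copy of $z$ in $\Gamma$. Therefore
\begin{equation}\label{eq:support}
|\Psi z|\subset\mu\bigl((\sK_\infty\cup R)\cap(Y\times|z|)\bigr).
\end{equation}

By a \emph{homotopy} we mean an $(n+1)$-cycle $w$ on $M\times\P^1$ all of whose components dominate $\P^1$. Put $\partial w=i_0^!w-i_\infty^!w$. Treating $\P^1$ as a parameter, we define $\Psi w$ by the same formulas; the analogue of \eqref{eq:support} holds. By (i), both $\Phi z$ and $\Psi w$ are homotopies. By (F\ref{F1}) we have equalities of cycles
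\begin{equation}\label{eq:homotopy}
\partial\Phi z=z-\Psi z,\qquad\partial\Psi w=\Psi\partial w.
\end{equation}

\subsection{The projective case}

Let $\nu(z)$ be the maximum of $0$ and the dimensions of the fibres of $|z|\to Y$ over points of $U$. Define $\nu(w)$ in the same way with the fibres over $U\times\P^1$. If $\nu(z)=0$, then the restriction $z|_U$ lies in $\Cor(U,S)$. If $\nu(w)=0$, then $w|_U\in\Cor(U\times\P^1,S)$.

Given $z$ and $w$, apply Lemma \ref{lem:link} to the families $\{y\}\times|z|$ and $\{y\}\times|w|_s$, for $y\in U$ and $s\in\P^1$. Their intersections with $\Gamma$ are the fibres just considered. By (ii) and \eqref{eq:support},
\begin{equation}\label{eq:drop}
\nu(\Psi z)\le\max\{0,\nu(z)-1\},\qquad\nu(\Psi w)\le\max\{0,\nu(w)-1\}.
\end{equation}
If $\nu(z)=0$, then $\{y\}\times|z|$ also has finite intersection with $\sK_0=\Gamma\cup R$. Hence
\begin{equation}\label{eq:stay}
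\nu(z)=0\ \Longrightarrow\ \nu(\Phi z)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:moving} for projective $S$]
Represent a class in $\CH_n(U\times S)$ by a cycle $z$ on $M$. By \eqref{eq:homotopy} and \eqref{eq:drop}, after applying at most $n$ successively chosen operators $\Psi$ we reach an equivalent cycle with $\nu=0$. This proves surjectivity.

Let $\gamma\in\Cor(U,S)$ be rationally equivalent to zero. By \cite[Proposition 1.6]{F} and taking closures, there is a homotopy $w$ such that $z=\partial w$ restricts to $\gamma$. In particular $\nu(z)=0$. Replace $(z,w)$ by $(\Psi z,\Psi w)$. The conditions $z=\partial w$ and $\nu(z)=0$ are preserved. The class of $z|_U$ in $\ol h_0(S)(U)$ is unchanged, by \eqref{eq:homotopy} and \eqref{eq:stay}. After finitely many such steps we have $\nu(w)=0$, and then this class is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:supplement}]
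Here $U=Y$. If $|z|$ is finite over $S$, then so is $|\Psi z|$, by (i) and \eqref{eq:support}. So the proof of surjectivity gives (1).

For (2), take $S=Y$ and start with the diagonal $z$. All the cycles we construct are finite over the second factor. Let $A_r\subset Y$ be the closed set over which the fibres of $Q$ have dimension $\ge r$. When it is non-empty, $\dim A_r+r\le\dim Q$. At each step we include in Lemma \ref{lem:link} the sets
\[ F'=A_r\times\bigl(|z|\cap(Y\times B)\bigr). \]
We have $\dim F'\le\dim A_r+n-c$ and $F'\cap\Gamma\cong|z|\cap(A_r\times B)$. By (iii) and \eqref{eq:support},
\[ \dim\bigl(|\Psi z|\cap(A_r\times B)\bigr)\le\max\bigl\{\dim A_r-c,\ \dim\bigl(|z|\cap(A_r\times B)\bigr)-1\bigr\}. \]
After finitely many steps we reach $\phi$ with $\nu(\phi)=0$ and $\dim(A_r\cap B^+)\le\dim A_r-c$ for all $r$. Stratifying by fibre dimension gives $\dim(Q\times_YB^+)\le\dim Q-c$.
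\end{proof}

\subsection{The proper case}

Let $S$ be proper. Choose an envelope $S'\to S$ with $S'$ projective \cite[Lemma 18.3]{F}; that is, a proper morphism surjective on points with values in any field. Then $S''=S'\times_SS'$ is projective, and
\[ \CH_n(U\times S'')\xrightarrow{\pr_{1*}-\pr_{2*}}\CH_n(U\times S')\to\CH_n(U\times S)\to0 \]
is exact \cite[Theorem 1.8]{Ki}. Surjectivity for $S$ follows from surjectivity for $S'$.

Let $\gamma\in\Cor(U,S)$ have class zero. Each component of $\gamma$ is finite over $U$, hence quasi-projective. So it has a projective closure to which its morphism to $S$ extends \cite[I, 5.7.12]{RG}. Adding these closures to $S'$ as new components, we may assume that $\gamma$ lifts to $\gamma'\in\Cor(U,S')$. By the exact sequence and the projective case, $\gamma'=(\pr_{1*}-\pr_{2*})\gamma''$ in $\ol h_0(S')(U)$ for some $\gamma''\in\Cor(U,S'')$. Hence $\gamma=0$ in $\ol h_0(S)(U)$. Theorem \ref{thm:moving} is proved.\qed

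\section{Cohomology presheaves and coniveau}\label{sec:coniveau}

We prove Theorem \ref{thm:coniveau}. We may assume that $k$ is infinite and perfect. Since $H^j(-,K)$ is $\P^1$-invariant, $\epsilon^*$ depends only on the class of $\epsilon$. So we may assume that this class is $(g\times\id)_*[C]$, with $g\colon T\to Y$ and $C\subset T\times X$ as in Lemma \ref{lem:curves}. Put $n=\dim Y$. For $V\subset T$ open, define
\[ \Lambda(V):=\Z_\tr(V\times\P^1)/\Z_\tr(V\times\{\infty\}). \]
It is a direct summand of $\Z_\tr(V\times\P^1)$, functorially in $V$.

\begin{lemma}\label{lem:factor}
There are $\alpha\in\Cor(Y,T\times\P^1)$ and a morphism $\beta\colon\Lambda(T)\to\Z_\tr(X)$ in $\NST$ with the following properties.
\begin{enumerate}
\item $|\alpha|$ is finite over $T\times\P^1$.
\item $\beta(\alpha)$ is rationally equivalent to $\epsilon$.
\item If $V\subset T$ and $X_0\subset X$ are open and $C|_V\subset V\times X_0$, then $\beta$ maps $\Lambda(V)$ into $\Z_\tr(X_0)$.
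\end{enumerate}
\end{lemma}

\begin{proof}
Two applications of Lemma \ref{lem:general} give a pencil of hypersurfaces $\Theta\subset X\times\P^1$ all of whose members meet all fibres of $C\to T$ in finite sets. Put $\Theta'=\Theta_\infty\times\P^1$. For $U\in\Sm$ and $\gamma\in\Cor(U,T\times\P^1)$, let $\tilde\gamma$ be the flat pullback of $\gamma$ to $U\times C\times\P^1$. Its intersections with the pullbacks of $\Theta$ and $\Theta'$ are proper, and finite over $U$. Define
\[ \beta(\gamma):=\pr_{U\times X\,*}(\Theta\cdot\tilde\gamma-\Theta'\cdot\tilde\gamma)\in\Cor(U,X). \]
By (F\ref{F1}) and (F\ref{F2}) this commutes with finite correspondences in $U$. It vanishes on $\Z_\tr(T\times\{\infty\})$, and it satisfies (3).

By Proposition \ref{prop:supplement}(1), choose $\alpha$ satisfying (1) in the class of $\{(g(t),t,s)\}\subset Y\times T\times\P^1$. Then $\tilde\alpha$ is equivalent to the corresponding copy of $C\times\P^1$. The divisor $\Theta-\Theta'$ is linearly equivalent to $X\times\{0\}$. This gives (2).
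\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coniveau}]
Let $a\in H^j(X,K)$ vanish outside a closed subset $B$ of codimension $\ge c$. Let $T_0\subset T$ be the non-smooth locus. As $T$ is normal and $k$ is perfect, $\dim T_0\le n-3$. So $Q:=C|_{T_0}$ has dimension $\le n-2$.

Apply Proposition \ref{prop:supplement}(2) to $B\subset X$ and $Q\to X$. By Theorem \ref{thm:moving} we have $a=\phi^*a$. The correspondence $\phi$ carries $X\setminus B^+$ into $X\setminus B$, so $a$ vanishes on $X\setminus B^+$. Let $T_1\subset T$ be the image of $C\times_XB^+$. By the choice of $\phi$,
\begin{equation}\label{eq:small}
\dim(T_0\cap T_1)\le n-2-c.
\end{equation}

Put $E^i(V)=\Hom_{D(\NST)}(\Lambda(V),K[i])$, and let $V_0=T\setminus T_0$ and $V_1=T\setminus T_1$. For smooth $V$, the group $E^i(V)$ is the kernel of $i_\infty^*\colon H^i(V\times\P^1,K)\to H^i(V,K)$. It therefore vanishes for $i=j-1,j$. By (F\ref{F2}) there is an exact sequence
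\[ E^{j-1}(V_0\cap V_1)\to E^j(V_0\cup V_1)\to E^j(V_0)\oplus E^j(V_1). \]
Since $V_0$ and $V_0\cap V_1$ are smooth, $E^j(V_0\cup V_1)\to E^j(V_1)$ is injective. The class $\beta^*a\in E^j(T)$ vanishes on $V_1$ by Lemma \ref{lem:factor}(3). So it vanishes on $V_0\cup V_1=T\setminus(T_0\cap T_1)$.

Let $B'\subset Y$ be the image of $|\alpha|\cap(Y\times(T_0\cap T_1)\times\P^1)$. By \eqref{eq:small} and Lemma \ref{lem:factor}(1), $\dim B'\le n-1-c$. Over $Y\setminus B'$, the cycle $\alpha$ is a finite correspondence to $(V_0\cup V_1)\times\P^1$. Hence $\epsilon^*a=\alpha^*\beta^*a$ vanishes on $Y\setminus B'$.
\end{proof}

\appendix

\section{Proper varieties in characteristic zero}

Here $p=0$, and $K$ is a complex in $\NST$ such that $H^i(-,K)$ is $\P^1$-invariant for all $i\le j$. The reduction of a smooth blow-up to a linear one, used below, is standard; compare \cite{MV,AHI}.

\begin{lemma}\label{lem:blowup}
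Let $X'\to X$ be the blow-up of $X\in\Sm$ along a smooth, nowhere dense closed subscheme $Z$. Then $H^j(X,K)\to H^j(X',K)$ is injective.
\end{lemma}

\begin{proof}
Let $F(X,Z)$ be the homotopy fibre of $R\Gamma(X,K)\to R\Gamma(X',K)$. We show that $H^iF(X,Z)=0$ for $i\le j$. By Mayer--Vietoris, it suffices to prove this for all open subsets of the members of a finite open cover. So we may assume that $Z$ is the preimage of a linear subspace of codimension $c$ under an \'etale map to affine space.

Then $Z$ has a common \'etale neighbourhood in $X$ and in $Z\times\A^c$ \cite[\S3, Lemma 2.28]{MV}. As $F$ vanishes when the centre is empty, Nisnevich excision gives
\[ F(X,Z)\simeq F(Z\times\P^c,Z\times\{0\}). \]
Both $\P^c$ and its blow-up at $0$ are projective and rational. Apply Theorem \ref{thm:A} to them and to the presheaves $H^i(Z\times-,K)$. It shows that the blow-up of $Z\times\P^c$ induces isomorphisms in all degrees $i\le j$. The required vanishing follows.
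\end{proof}

\begin{corollary}\label{cor:proper}
For every universally $\CH_0$-trivial smooth proper variety $X$, we have $H^j(k,K)\cong H^j(X,K)$.
\end{corollary}

\begin{proof}
By Chow's lemma and Hironaka's principalization theorem, a sequence of blow-ups along smooth centres turns $X$ into a projective variety $X'$. It is again universally $\CH_0$-trivial. The composite
\[ H^j(k,K)\to H^j(X,K)\to H^j(X',K) \]
is bijective by Theorem \ref{thm:A}, and the second map is injective by Lemma \ref{lem:blowup}.
\end{proof}

\end{document}
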